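\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\title[Two-term asymptotics for spectral partitions]{Two-term asymptotics and exact convergence rates for spectral partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $S_m(\Omega)$ be the least sum of the first Dirichlet eigenvalues of $m$ disjoint open subsets of $\Omega$. For bounded planar domains whose boundary has zero area, Cen bounded the error in the leading asymptotics of $S_m(\Omega)$ by the area of a tube around the boundary. We replace this bound by a two-sided expansion that holds on every open set of finite measure in every dimension $d\ge2$, with a constant depending only on $d$. It characterizes the sets on which the error decays polynomially. On planar domains with continuous boundary charts, and for every $0<\alpha<1$, the relative error is $O(m^{-\alpha/2})$ if and only if the inner boundary layer of width $t$ has area $O(t^\alpha)$. If this area is asymptotic to $\mathcal Mt^\alpha$, then $S_m(\Omega)$ has a second asymptotic term, proportional to $\mathcal M$ with a positive universal coefficient. Positivity comes from a lower bound for the energy of a flat wall, which also gives the exact order $m^{-1/d}$ on cubes.
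\end{abstract}
\maketitle

\section{Introduction and main results}

Let $d\ge2$, and let $\Omega\subset\R^d$ be open with $0<|\Omega|<\infty$. A \emph{packing} of $\Omega$ is a finite family of pairwise disjoint nonempty open subsets, called cells. We study
\[
 S_m(\Omega)=\inf\Bigl\{\sum_{i=1}^m\lambda_1(D_i):(D_1,\dots,D_m)\text{ is a packing of }\Omega\Bigr\},
\]
where $\lambda_1$ is the first Dirichlet eigenvalue. On a bounded connected planar set, the infimum is unchanged if the cells must be connected and cover $\Omega$ almost everywhere \cite[Lemma~2.1]{Cen}.

If $b$ is the eigenvalue of the ball of unit volume, the inequalities of Faber--Krahn and Jensen imply
\begin{equation}\label{eq:FK}
 S_m(\Omega)\ge b\,m^{1+2/d}|\Omega|^{-2/d}.
\end{equation}
With $Q=(0,1)^d$, introduce the bulk constant, the remainder, and the cell length:
\[
 c_*=\inf_{n\ge1}\frac{S_n(Q)}{n^{1+2/d}},\qquad
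 \delta_m(\Omega)=\frac{|\Omega|^{2/d}S_m(\Omega)}{m^{1+2/d}}-c_*,\qquad
 \ell_m=\Bigl(\frac{|\Omega|}m\Bigr)^{1/d}.
\]
We also write $p_*=2c_*/d$ and $\Lambda=c_*+p_*$.

Geng and Lin \cite{GL} showed that $\delta_m(\Omega)\to0$ on smooth bounded domains. In the plane, $c_*$ is conjectured to be the eigenvalue of the regular hexagon of unit area \cite{CL}. Zhang \cite{Zhang} recently proved the analogous conjecture for the largest eigenvalue of a packing. To our knowledge the conjecture for the sum is open, and we do not use it.

The closest earlier work is that of Cen. For bounded connected $\Omega\subset\R^2$ with $|\partial\Omega|=0$, \cite[Theorem~1.1]{Cen} states that
\begin{equation}\label{eq:Cen}
 |\delta_m(\Omega)|\le C_\Omega\bigl[V_\Omega(K_\Omega m^{-1/2})+m^{-1/2}\bigr]\qquad(m\ge m_\Omega),
\end{equation}
where $V_\Omega(t)$ is the area of the two-sided $t$-neighborhood of $\partial\Omega$. Lower bounds are proved there for particular domains. The square and a rounded square attain the order $m^{-1/2}$, and a specially constructed $C^{0,\alpha}$ domain attains $m^{-\alpha/2}$ along a subsequence \cite[Theorems~1.3 and~1.4]{Cen}. Our aim is to determine the size of $\delta_m(\Omega)$ on a given domain.

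For the eigenvalue counting function, the corresponding question is the Weyl--Berry problem. Lapidus and Pomerance \cite{LP1} proved that in one dimension the second term is proportional to the Minkowski content of the boundary. This fails in higher dimensions \cite{LP2}, where capacity also plays a role, as Brossard and Carmona \cite{BC} observed. Molchanov and Vainberg \cite{MV} obtained positive results for domains made of thin layers. These works guided the form of the statements below.

\subsection{Expansions and exact rates}
We measure the boundary layer by its volume and by a variational quantity:
\begin{gather*}
 I_\Omega(t)=|\{x\in\Omega:\dist(x,\Omega^c)<t\}|,\\
 \tau_\Omega(t)=\frac1{|\Omega|}\min_{\chi\in H_0^1(\Omega)}\int_\Omega\bigl(t^2|\nabla\chi|^2+(1-\chi)^2\bigr).
\end{gather*}
Both are nondecreasing in $t$. The competitor $\min\{1,\dist(\cdot,\Omega^c)/t\}$ gives
\begin{equation}\label{eq:tauI}
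 \tau_\Omega(t)\le2I_\Omega(t)/|\Omega|\longrightarrow0\qquad(t\downarrow0).
\end{equation}

\begin{theorem}[Expansion on arbitrary open sets]\label{thm:main}
There is a constant $C_d$ with the following property. If $\Omega\subset\R^d$ is open, $0<|\Omega|<\infty$, and $\tau_\Omega(\ell_m)\le1/2$, then
\begin{equation}\label{eq:main}
 \bigl|\delta_m(\Omega)-p_*\tau_\Omega(\ell_m)\bigr|
 \le C_d\bigl[\tau_\Omega(\ell_m)-\tau_\Omega(\ell_m/2)+\tau_\Omega(\ell_m)^2\bigr].
\end{equation}
The lower bound for $\delta_m(\Omega)$ holds for every $m\ge1$ and without the squared term.
\end{theorem}

\begin{corollary}[Inner tubes and a converse]\label{cor:main}
There is $\alpha_d>0$ such that every open set $\Omega\subset\R^d$ of finite positive measure has these properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $I_\Omega(\ell_m)\le|\Omega|/4$, then $|\delta_m(\Omega)|\le C_dI_\Omega(\ell_m)/|\Omega|$.
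\item If $\tau_\Omega(t/2)/\tau_\Omega(t)\to1$ as $t\downarrow0$, then $\delta_m(\Omega)\sim p_*\tau_\Omega(\ell_m)$.
\item For $0<\alpha<\alpha_d$, one has $\delta_m(\Omega)=O(m^{-\alpha/d})$ if and only if $\tau_\Omega(t)=O(t^\alpha)$.
\end{enumerate}
\end{corollary}

Part (i) contains \eqref{eq:Cen}. It needs no boundedness, connectedness, or condition on $|\partial\Omega|$, it uses only the inner tube, and its constant is independent of $\Omega$. By (iii), $\delta_m$ decays polynomially exactly when $\tau_\Omega$ does. One cannot replace $\tau_\Omega$ by $I_\Omega$ in (iii): deleting a discrete set of points can make $I_\Omega$ decay arbitrarily slowly, but changes neither $S_m$ nor $\tau_\Omega$.

The finer results involve the energy of a slab. Following \cite{Cen}, we let the number of cells vary. With $S_0=0$, put
\[
 G(U)=\inf_{n\ge0}\bigl(S_n(U)-\Lambda n\bigr),\qquad B(U)=G(U)+p_*|U|,
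\]
and define
\[
 \beta(w)=\lim_{L\to\infty}L^{1-d}B\bigl((0,L)^{d-1}\times(0,w)\bigr).
\]

\begin{theorem}[Cost of a flat wall]\label{thm:slab}
The limit $\beta(w)$ exists and is continuous in $w>0$. There are $\sigma_d,C_d>0$ such that
\begin{equation}\label{eq:beta}
 \sigma_d\min\{w,1\}\le\beta(w)\le C_d\min\{w,1\}\qquad(w>0).
\end{equation}
If congruent copies of a bounded open set $\Omega$ tile $\R^{d-1}\times(0,h)$ up to a null set, then $\delta_m(\Omega)\ge\sigma_d\min\{1,\ell_m/h\}$ for every $m\ge1$.
\end{theorem}

With Corollary~\ref{cor:main}(i), this gives $\delta_m\asymp m^{-1/d}$ on all boxes in $\R^d$, and $\delta_m\asymp m^{-1/2}$ on all triangles.

Now let $d=2$. A \emph{graph piece} is a set congruent to $\{(x,y)\in P:y<h(x)\}$, where $P$ is a bounded open convex polygon and $h$ is continuous on its projection. A nonempty bounded open set is a \emph{piecewise graph domain} if, after finitely many lines are removed, it is a finite disjoint union of graph pieces. Every bounded domain that lies locally on one side of a continuous graph is of this type. Indeed, one can cut along a grid so fine that each square meeting the boundary lies in a chart. In particular, the H\"older graph domains of \cite{Cen} are included.

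\begin{theorem}[Exact rates on graph domains]\label{thm:rates}
There are absolute constants $c,C>0$ such that every piecewise graph domain satisfies, for all large $m$,
\begin{equation}\label{eq:twosided}
 cI_\Omega(\ell_m)-C_\Omega m^{-1/4}\le|\Omega|\delta_m(\Omega)\le CI_\Omega(\ell_m).
\end{equation}
For $0<\alpha<1$, let $\underline{\mathcal M},\overline{\mathcal M}\in[0,\infty]$ be the lower and upper limits of $t^{-\alpha}I_\Omega(t)$ as $t\downarrow0$, and put $x_m=\ell_m^{-\alpha}|\Omega|\delta_m(\Omega)$. Then
\[
 c\overline{\mathcal M}\le\limsup_{m\to\infty}x_m\le\limsup_{m\to\infty}|x_m|\le C\overline{\mathcal M}.
\]
If $\overline{\mathcal M}<\infty$, then also $c\underline{\mathcal M}\le\liminf_{m\to\infty}x_m\le C\underline{\mathcal M}$.
\end{theorem}

Thus $\delta_m$ is $O(m^{-\alpha/2})$, is $o(m^{-\alpha/2})$, or is comparable to $m^{-\alpha/2}$ precisely when $I_\Omega(t)$ stands in the same relation to $t^\alpha$. When $I_\Omega$ varies regularly, the coefficient can be identified.

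\begin{theorem}[The second term]\label{thm:second}
Let $\Omega$ be a piecewise graph domain and let $0<\alpha<1$. Suppose that $I_\Omega(xt)/I_\Omega(t)\to x^\alpha$ as $t\downarrow0$ for every $x>0$. Then
\[
 |\Omega|\delta_m(\Omega)\sim\gamma_\alpha I_\Omega(\ell_m),\qquad
 \gamma_\alpha=\frac{\alpha(1-\alpha)}{2^\alpha}\int_0^\infty\beta(w)w^{\alpha-2}\,dw\in(0,\infty).
\]
In particular, if $I_\Omega(t)\sim\mathcal Mt^\alpha$ with $0<\mathcal M<\infty$, then
\[
 S_m(\Omega)=\frac{c_*m^2}{|\Omega|}+\gamma_\alpha\mathcal M\Bigl(\frac m{|\Omega|}\Bigr)^{2-\alpha/2}+o(m^{2-\alpha/2}).
\]
\end{theorem}

We do not settle the endpoint $\alpha=1$ on general Lipschitz domains; see Section~\ref{sec:questions}.

\subsection{Elements of the proofs}
Three tools come from \cite{Cen}: the energies $G$ and $B$, the upper bound by translated cutoffs, and the lower bound by periodically repeated holes. We apply them with the minimizer $\chi$ that defines $\tau$. This function dominates every low-energy ground state, so $\int\chi$ acts as the volume available to the cells. To prescribe the count, we exchange the halves of two nearly optimal packings across a moving hyperplane.

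For the wall estimate we slide one side of a wall and then bend the wall, an idea taken from \cite[Lemma~6.4]{Cen}. There it is applied to a limit of planar minimizers, after a study of their regularity. We avoid minimizers altogether. A monotonicity argument shows that any packing with bounded eigenvalues has a positive density of spots along the wall that can be dented almost for free. A randomly translated copy gains a definite amount by filling the dents.

On a graph piece the horizontal sections are nested. This reduces both $B$ and the tube area to integrals over horizontal chords, with integrands $\beta(w)$ and $\min\{w,2\}$. Theorem~\ref{thm:slab} makes the two comparable.

Sections~\ref{sec:model} and~\ref{sec:general} prove Theorem~\ref{thm:main}. Slabs are treated in Section~\ref{sec:slab}, and graph domains in Section~\ref{sec:graph}.

\section{The packing model and the auxiliary energy}\label{sec:model}

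Below, $U$ is an open set of finite measure, and $G(\varnothing)=0$. Positive constants $c,C$ depend only on $d$ unless a subscript indicates otherwise. We write $\BB(z,r)$ for a ball and $N(Z)=\{x:\dist(x,Z)<1\}$.

\subsection{Elementary properties}
Put $G_\mu(U)=\inf_{n\ge0}(S_n(U)-\mu n)$. Dilation gives
\begin{equation}\label{eq:scale}
 G_{r^2\Lambda}(U)=r^2G(rU).
\end{equation}
By \eqref{eq:FK}, for $\mu>0$ only counts $n\le C\mu^{d/2}|U|$ matter in $G_\mu(U)$. Hence
\begin{equation}\label{eq:lip}
 |B(U)|\le C|U|,\qquad|B(rU)-B(U)|\le C_K|r-1||U|\quad(1/K\le r\le K).
\end{equation}
The energy $G$ is nonincreasing under inclusion. It is additive over finite disjoint unions of open sets, because the eigenvalue of such a union is the least eigenvalue of its parts. By \eqref{eq:lip}, it is countably additive.

Since $S_n(Q)\ge c_*n^{1+2/d}$ and $c_*x^{1+2/d}-\Lambda x\ge-p_*$ for $x\ge0$, we have
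\begin{equation}\label{eq:cube}
 G(RQ)\ge-p_*R^d\qquad(R>0).
\end{equation}
Suppose that finitely many bounded cells $D_i$ and all their translates under a lattice of covolume $v$ are pairwise disjoint. The cube $RQ$ contains $(1+o(1))R^d/v$ translates of the family as $R\to\infty$. So \eqref{eq:cube} gives
\begin{equation}\label{eq:periodic}
 \sum_i(\lambda_1(D_i)-\Lambda)\ge-p_*v.
\end{equation}

Call a packing \emph{regular} if its cells are smooth, connected, and compactly contained in $U$. By inner approximation, all our infima may be taken over regular packings. For $G$, we may also discard cells with eigenvalue above $\Lambda$. In a regular packing, $\lambda_i$ denotes the eigenvalue of $D_i$, and $u_i\ge0$ its $L^2$-normalized ground state, extended by zero. The function $u_i$ is Lipschitz and satisfies $-\Delta u_i\le\lambda_iu_i$ on $\R^d$. The heat kernel bound \cite[Example~2.1.8]{Davies} gives $\|u_i\|_\infty^2\le C\lambda_i^{d/2}$.

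\subsection{Cutoffs}
For Lipschitz $\eta$, the eigenvalue equation gives
\begin{equation}\label{eq:IMS}
 \int|\nabla(\eta u_i)|^2=\lambda_i\int\eta^2u_i^2+\int|\nabla\eta|^2u_i^2,
\end{equation}
and therefore
\begin{equation}\label{eq:cacc}
 \int\eta^2|\nabla u_i|^2\le2\lambda_i\int\eta^2u_i^2+4\int|\nabla\eta|^2u_i^2.
\end{equation}
If $D_i\subset U$ are finitely many disjoint open sets, $v_i\in H^1_0(D_i)$, and $\|v_i\|_2\le1$, then
\begin{equation}\label{eq:weighted}
 G(U)\le\sum_i\int\bigl(|\nabla v_i|^2-\Lambda v_i^2\bigr).
\end{equation}
To see this, keep the indices with a negative summand. Each such summand is at least $\lambda_1(D_i)-\Lambda$.

The next lemma is \cite[Lemma~3.1]{Cen} in dimension $d$, with the same proof. Averaging of this kind goes back to Lieb \cite{Lieb}.

\begin{lemma}[Translated cutoffs]\label{lem:trans}
If $\eta\in H_0^1(U)$ and $0\le\eta\le1$, then $G(U)\le\int|\nabla\eta|^2-p_*\int\eta^2$. In particular, $B(U)\le CI_U(1)$.
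\end{lemma}
\begin{proof}
By density, assume $\eta\in C_c^\infty(U)$. Given $\eps>0$, choose $n$ and a regular packing of a cube of volume $n$ by $n$ cells with $\sum\lambda_i\le(c_*+\eps)n$. Extend it periodically and translate it uniformly at random. At each point, $\sum u_i^2$ has mean $1$ and $\sum\lambda_iu_i^2$ has mean at most $c_*+\eps$. Apply \eqref{eq:weighted} to $v_i=\eta u_i$, use \eqref{eq:IMS}, and take the mean. This gives
\[
 G(U)\le\int|\nabla\eta|^2+(c_*+\eps-\Lambda)\int\eta^2.
\]
Let $\eps\downarrow0$. For the last assertion take $\eta=\min\{1,\dist(\cdot,U^c)\}$.
\end{proof}

Let $\chi_U\in H_0^1(U)$ be the minimizer defining $\tau_U(1)$, extended by zero. It solves $-\Delta\chi_U+\chi_U=1$ in $U$, and $0\le\chi_U\le1$. Testing the equation with $\chi_U$ yields
\begin{equation}\label{eq:D}
 \cD(U):=\int|\nabla\chi_U|^2=\int\chi_U(1-\chi_U)\le\int_U(1-\chi_U)=|U|\tau_U(1).
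\end{equation}
In a regular packing with eigenvalues at most $K$, we have $(-\Delta+1)u_i\le C_K$ in $D_i$. The maximum principle and the disjointness of the cells give
\begin{equation}\label{eq:land}
 u_i\le C_K\chi_U,\qquad\sum_iu_i^2\le C_K^2\chi_U.
\end{equation}
This is the landscape inequality of Filoche and Mayboroda \cite{FM}.

\begin{lemma}[Removing a closed set]\label{lem:cut}
For closed $Z\subset\R^d$,
\[
 0\le G(U\setminus Z)-G(U)\le C\int_{N(Z)}\chi_U\le C|U\cap N(Z)|.
\]
\end{lemma}
\begin{proof}
Take a regular packing of $U$ with $\lambda_i\le\Lambda$, and let $\eta=\min\{1,\dist(\cdot,Z)\}$. Then $\eta u_i\in H_0^1(D_i\setminus Z)$. By \eqref{eq:weighted} and \eqref{eq:IMS},
\[
 G(U\setminus Z)\le\sum_i(\lambda_i-\Lambda)+\int\bigl(\Lambda(1-\eta^2)+|\nabla\eta|^2\bigr)\sum_iu_i^2.
\]
Use \eqref{eq:land} and minimize over the packing.
\end{proof}

\section{Effective volume and prescribed cell counts}\label{sec:general}

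\subsection{The estimate with a variable count}
\begin{proposition}[Effective volume]\label{prop:eff}
Every nonempty open set $U$ of finite measure satisfies
\begin{gather}
 \bigl|B(U)-p_*|U|\tau_U(1)\bigr|\le C\cD(U),\label{eq:eff}\\
 H(U):=\sup_{a\in\R}\int_{\{|x_1-a|<1\}}\chi_U\le C\cD(U).\label{eq:H}
\end{gather}
\end{proposition}
\begin{proof}
Write $\chi=\chi_U$ and $\cD=\cD(U)$. By \eqref{eq:D}, the estimate \eqref{eq:eff} says that $|G(U)+p_*\int\chi|\le C\cD$. The upper bound for $G(U)$ follows from Lemma~\ref{lem:trans}, since $\int\chi^2=\int\chi-\cD$.

Let $E=\{\chi>1/2\}$. Then $|\mathbf1_E-\chi|=\min\{\chi,1-\chi\}$, so
\[
 \|\mathbf1_E-\chi\|_1\le2\cD,\qquad\|\mathbf1_E-\chi\|_2^2\le\cD.
\]
Since $\|\chi-\chi(\cdot-z)\|_2^2\le|z|^2\cD$, the triangle inequality in $L^2$ gives
\begin{equation}\label{eq:shift}
 |E\mathbin\triangle(E+z)|\le(2+|z|)^2\cD.
\end{equation}
The volume of $E\cap\{|x_1-a|<1\}$ is the difference between the volumes of $E+2e_1$ and $E$ in $\{x_1>a+1\}$. It is thus at most $16\cD$, which proves \eqref{eq:H}.

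The function $\phi(x)=|E\cap\BB(x,1)|/|\BB(x,1)|$ is continuous and tends to zero at infinity. Set $W=\{\phi>1/2\}$ and $\Sigma=\{\phi=1/2\}$. By \eqref{eq:shift},
\[
 |E\mathbin\triangle W|\le2\|\phi-\mathbf1_E\|_1\le18\cD,
 \qquad\text{so}\qquad\|\mathbf1_W-\chi\|_1\le20\cD.
\]
If $x\in N(\Sigma)$, then $\BB(x,2)$ contains a unit ball of which $E$ fills exactly half. Hence
\[
 \iint_{\BB(0,2)^2}|\mathbf1_E(x+y)-\mathbf1_E(x+z)|\,dy\,dz\ge c.
\]
Integration in $x$ and \eqref{eq:shift} show that $|N(\Sigma)|\le C\cD$. Continuity of $\phi$ gives $N(W^c)\subset W^c\cup N(\Sigma)$. Lemma~\ref{lem:cut} with $Z=W^c$ now yields
\begin{equation}\label{eq:UW}
 G(W)\le G(U\cap W)\le G(U)+C\cD.
\end{equation}

We bound $G(W)$ from below as in \cite[Section~3.3]{Cen}. Enclose the compact set $K=W\cup\Sigma$ in an open cube of side $L$, and stack $n^d$ copies into a cube of side $nL$. Let $Y$ be the large open cube with the copies of $K$ removed. Then
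\[
 |Y|=n^d(L^d-|K|),\qquad I_Y(1)\le n^d|N(\Sigma)|+2d(nL)^{d-1}.
\]
By \eqref{eq:cube} and Lemma~\ref{lem:trans},
\[
 -p_*(nL)^d\le n^dG(W)+G(Y)\le n^dG(W)-p_*|Y|+CI_Y(1).
\]
Divide by $n^d$ and let $n\to\infty$. We obtain
\[
 G(W)\ge-p_*|K|-C|N(\Sigma)|\ge-p_*\int\chi-C\cD.
\]
Together with \eqref{eq:UW}, this is the lower bound for $G(U)$.
\end{proof}

In particular, \eqref{eq:tauI}, \eqref{eq:D}, and \eqref{eq:eff} imply
\begin{equation}\label{eq:BI}
 |B(U)|\le CI_U(1).
\end{equation}

\subsection{Exchanging halves of two packings}
\begin{lemma}[Exact count]\label{lem:count}
Suppose that $|U|=m$ is a positive integer and $\tau_U(1)\le1/2$. There is $r\in[1/C,C]$ such that
\[
 S_m(U)\le G_{r^2\Lambda}(U)+r^2\Lambda m+CH(U).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:FK}, $S_n(U)$ grows superlinearly. The lower convex envelope of the points $(n,S_n(U))$ therefore has an edge whose endpoints are two of these points, with abscissas $n_-\le m\le n_+$. If $\mu$ is its slope, then $S_{n_\pm}(U)-\mu n_\pm=G_\mu(U)$. The right side of \eqref{eq:FK} is convex in the count, so $G_\mu(U)+\mu m\ge bm$. Since $G_\mu(U)\le0$, this gives $\mu\ge b$.

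Write $\mu=r^2\Lambda$. Lemma~\ref{lem:trans} and \eqref{eq:scale} give
\begin{equation}\label{eq:Gmu}
 G_\mu(U)\le r^d\cD(U)-p_*r^{d+2}\int\chi_U^2.
\end{equation}
Here $\cD(U)\le m$ and $\int\chi_U^2\ge m^{-1}(\int\chi_U)^2\ge m/4$. Thus $0\le r^d-p_*r^{d+2}/4+\Lambda r^2$, and $r\le C$.

Fix $\eps\in(0,1)$. Take regular packings $\mathcal A_\pm$ with $n_\pm$ cells and $\sum(\lambda_i-\mu)\le G_\mu(U)+\eps$. Deleting one cell shows that each eigenvalue is at most $\mu+1$. For each ground state $u$, choose a median of $x_1$ under the measure $u^2dx$. List the cells of both packings together in order of their medians. Call the first $k$ cells left cells and the others right cells.

Let $\mathcal C_k$ consist of the left cells of $\mathcal A_+$ and the right cells of $\mathcal A_-$. Let $\mathcal C_k'$ consist of all the remaining cells. As $k$ increases, $\#\mathcal C_k$ moves from $n_-$ to $n_+$ in steps of $\pm1$. Fix $k$ with $\#\mathcal C_k=m$, and let $a$ weakly separate the left medians from the right medians.

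Intersect each left cell with $\{x_1<a\}$ and each right cell with $\{x_1>a\}$. Both $\mathcal C_k$ and $\mathcal C_k'$ then become packings. To estimate the cost, note that for every $t$,
\[
 \int u(t,x')^2\,dx'\le\|u\|_2\|\partial_1u\|_2\le\sqrt{\mu+1}.
\]
Put $\kappa=4\sqrt{\mu+1}$. For a left cell, multiplication by $\min\{1,\kappa(a-x_1)_+\}$ leaves mass at least $1/2-1/4$. By \eqref{eq:IMS}, its eigenvalue increases by at most $4\kappa^2\int_{\{|x_1-a|<1\}}u^2$. The same holds for right cells. By \eqref{eq:land}, the total increase is at most $CH(U)$. Adding the energies of the two new packings gives
\[
 \bigl(S_m(U)-\mu m\bigr)+G_\mu(U)\le2G_\mu(U)+2\eps+CH(U).
\]
Let $\eps\downarrow0$.
\end{proof}

\subsection{The expansion on an arbitrary open set}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U=\Omega/\ell_m$, $\tau=\tau_U(1)=\tau_\Omega(\ell_m)$, and $\vartheta=\cD(U)/m\le\tau$. Using $\chi_U$ as a competitor for $\tau_U(1/2)$ gives
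\[
 \tfrac34\vartheta\le\tau_\Omega(\ell_m)-\tau_\Omega(\ell_m/2).
\]
Since $|U|=m$, the definitions give
\begin{equation}\label{eq:lowcount}
 m\delta_m(\Omega)=S_m(U)-c_*m\ge B(U).
\end{equation}
Hence $\delta_m(\Omega)\ge p_*\tau-C\vartheta$ by \eqref{eq:eff}.

Now assume $\tau\le1/2$, and put $A=m^{-1}\int\chi_U^2=1-\tau-\vartheta\ge1/4$. Lemma~\ref{lem:count}, \eqref{eq:Gmu}, and \eqref{eq:H} imply
\[
 \frac{S_m(U)}m\le\max_{r>0}\bigl(\Lambda r^2-p_*Ar^{d+2}\bigr)+C\vartheta=c_*A^{-2/d}+C\vartheta.
\]
Taylor expansion at $A=1$ gives $\delta_m(\Omega)\le p_*\tau+C(\vartheta+\tau^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Parts (i) and (ii), and the sufficiency in (iii), follow from \eqref{eq:main} and \eqref{eq:tauI}. For necessity, enlarge the constant in \eqref{eq:main} so that $C_d>p_*$, and define $\alpha_d$ by $2^{-\alpha_d}=1-p_*/C_d$. Put $m_k=2^{dk}$ and $\tau_k=\tau_\Omega(\ell_{m_k})$. The lower bound in Theorem~\ref{thm:main} reads
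\[
 \tau_{k+1}\le2^{-\alpha_d}\tau_k+\delta_{m_k}(\Omega)/C_d.
\]
If $\delta_{m_k}=O(2^{-\alpha k})$ with $\alpha<\alpha_d$, iteration gives $\tau_k=O(2^{-\alpha k})$. Monotonicity of $\tau_\Omega$ completes the proof.
\end{proof}

\section{A positive boundary correction for slabs}\label{sec:slab}

Write points as $(x,y)\in\R^{d-1}\times\R$. Put $\Pi(L,w)=(0,L)^{d-1}\times(0,w)$ and $w_0=\pi/\sqrt\Lambda$. For a regular packing, let
\[
 \omega=\sum_i\bigl(|\nabla u_i|^2+u_i^2\bigr).
\]

\subsection{Spots of low energy along a wall}
At small scales, at most one ground state can have an appreciable slope at a given point of a wall. This is in the spirit of the Alt--Caffarelli--Friedman theorem \cite{ACF}, but the Poisson kernel suffices to prove it. Since no single cell can follow the wall for long, all slopes must be small somewhere.

\begin{lemma}[Low-energy spots]\label{lem:quiet}
For every $\kappa>0$ there are $r\in(0,\min\{1,w_0\})$ and $L_0>0$, depending only on $d$ and $\kappa$, with the following property. For any regular packing of $\{y>0\}$ with $\lambda_i\le\Lambda$, each segment of length $L_0$ in $\{y=0\}$ contains a point $z$ such that
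\[
 \int_{\BB(z,r)}\omega\le\kappa r^d.
\]
\end{lemma}
\begin{proof}
We may assume that the packing is nonempty. Comparison with $1-e^{-y}$, as in \eqref{eq:land}, gives $\sum_iu_i\le Cy$ for $y>0$. The functions $v_i(x,y,s)=e^{\sqrt\Lambda s}u_i(x,y)$ are continuous and subharmonic on $\R^{d+1}$.

Identify a point $z$ of the wall with $(z,0)\in\R^{d+1}$. Let $\Sigma_\rho$ be the part in $\{y>0\}$ of the sphere of radius $\rho$ about it. Define
\[
 a[v](z,\rho)=\frac{\int_{\Sigma_\rho}vy}{\int_{\Sigma_\rho}y^2},\qquad
 a_i=a[v_i],\qquad A=\sum_ia_i,\qquad A'=\min_j\sum_{i\ne j}a_i.
\]
These quantities are continuous in $z$, and $A(z,1)\le C$.

Let $h_i\ge v_i$ be the harmonic function on the upper half-ball of radius $\rho$ with boundary values $v_i$. Its odd extension is harmonic on the ball. Expansion in spherical harmonics gives $a[h_i](z,\rho')=a_i(z,\rho)$ for $\rho'\le\rho$. Thus $a_i$, $A$, and $A'$ are nondecreasing in the radius. Moreover,
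\begin{equation}\label{eq:poisson}
 c\,a_i(z,\rho)\,y\le h_i\le C\,a_i(z,\rho)\,y
\end{equation}
on the closed half-ball of radius $\rho/2$. Indeed, with the origin at $z$, the Poisson kernel of the half-ball is a constant multiple of
\[
 \rho^{-1}(\rho^2-|X|^2)\bigl(|X-\xi|^{-d-1}-|X-\bar\xi|^{-d-1}\bigr),
\]
where $\bar\xi$ is the reflection of $\xi$ in $\{y=0\}$. We have $|X-\bar\xi|^2-|X-\xi|^2=4X_y\xi_y$. For $|X|\le\rho/2$, the kernel is therefore comparable to $\rho^{-d-2}X_y\xi_y$.

At each point, all the $v_i$ vanish except possibly one, say $v_j$. On $\Sigma_{\rho/2}$ this gives $\sum_i(h_i-v_i)\ge\sum_{i\ne j}h_i\ge cA'(z,\rho)y$. Hence
\[
 A(z,\rho)-A(z,\rho/2)\ge cA'(z,\rho).
\]
Summing over $\rho=1,1/2,\dots,2^{-k}$ and using monotonicity, we find $A'(z,2^{-k})\le C/(k+1)$. Given $\theta>0$, we can thus fix $\rho<\min\{1,w_0\}$, depending only on $d$ and $\theta$, such that $A'(z,\rho)\le\theta/3$ for all $z$.

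Suppose that $A(z,\rho)\ge\theta$ along a segment. At each of its points, one $a_i(z,\rho)$ is at least $2\theta/3$ and the others are at most $\theta/3$. By continuity, the index $i$ is constant along the segment. The lower bound persists for radii in $[\rho,2\rho]$. The Cauchy--Schwarz inequality and integration over these radii give
\[
 \int_{\BB(z,2\rho)}u_i^2\ge c\theta^2\rho^{d+2}
\]
for every $z$ in the segment. Since $\int u_i^2=1$, the segment is shorter than some $L_0(d,\theta)$.

Every segment of length $L_0$ therefore contains a point with $A(z,\rho)<\theta$. There \eqref{eq:poisson} gives $\sum_iu_i\le C\theta\rho$ on $\BB(z,\rho/2)$. By \eqref{eq:cacc}, $\int_{\BB(z,r)}\omega\le C\theta^2r^d$ with $r=\rho/4$. Choose $\theta$ so that $C\theta^2\le\kappa$.
\end{proof}

\subsection{Denting one side and filling from the other}
\begin{proof}[Proof of Theorem~\ref{thm:slab}]
The inequality $G(\Pi(L',w))\le\lfloor L'/L\rfloor^{d-1}G(\Pi(L,w))$ shows that the limit $\beta(w)$ exists. It is nonnegative by \eqref{eq:periodic}, and the upper bound in \eqref{eq:beta} follows from \eqref{eq:BI}. That bound and \eqref{eq:lip} give
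\begin{equation}\label{eq:betalip}
 |\beta(rw)-\beta(w)|\le C_K\min\{|r-1|w,1\}\qquad(1/K\le r\le K).
\end{equation}
In particular, $\beta$ is continuous. If $w\le w_0$, every cell has eigenvalue at least $\pi^2/w^2\ge\Lambda$, so $\beta(w)=p_*w$.

Let $w\ge w_0$. Take a regular packing of $\Pi=\Pi(L,w)$ with $\lambda_i\le\Lambda$, and define its excess $\vartheta\ge0$ by
\[
 \sum_i(\lambda_i-\Lambda)=L^{d-1}(\vartheta-p_*w).
\]
We show that $\vartheta\ge c$ for large $L$.

\emph{Deformations.} Let $X$ be a smooth vector field with $\|DX\|_\infty\le C$, and let $\eps>0$ be small. Transport each $u_i$ by $\mathrm{id}+\eps X$, change variables, and expand the numerator and denominator of its Rayleigh quotient. The deformed cells have eigenvalue sum at most
\begin{equation}\label{eq:var}
 \sum_i\lambda_i+\eps\mathcal L(X)+C\eps^2\int|DX|\,\omega,
\end{equation}
where
\[
 \mathcal L(X)=\sum_i\int\bigl[(|\nabla u_i|^2-\lambda_iu_i^2)\operatorname{div}X-2\nabla u_i\cdot DX\,\nabla u_i\bigr].
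\]
The functional $\mathcal L$ is linear, and $|\mathcal L(X)|\le C\int|DX|\,\omega$. By \eqref{eq:land} and \eqref{eq:cacc}, with a cutoff depending only on $y$,
\begin{equation}\label{eq:layer}
 \int_{\{y<w_0\}}\omega\le CL^{d-1}.
\end{equation}

\emph{Mean pressure.} Fix $\psi\in C_c^\infty((-w_0,w_0))$ with $\psi(0)=1$, and put $q=L^{1-d}\mathcal L(\psi(y)e_d)$. The corresponding deformation maps $\Pi$ onto a box of height $w-\eps$. By \eqref{eq:periodic}, \eqref{eq:var}, and \eqref{eq:layer},
\[
 p_*\eps\le\vartheta+q\eps+C\eps^2.
\]
Choose $\eps$ small, depending only on $d$. Then either $\vartheta\ge c$, and we are done, or $q\ge p_*/2$. Assume the latter.

\emph{Dents.} Apply Lemma~\ref{lem:quiet} with a small $\kappa$, fixed below. For $L\ge L_0+2$, the base of $\Pi$ contains $n=\lfloor L/(L_0+2)\rfloor^{d-1}$ disjoint cubes of side $L_0+2$. In each cube, take a centered segment of length $L_0$ parallel to an edge, and a point $z_k$ on it given by the lemma. The balls $\BB(z_k,r)$ are disjoint.

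Fix $0\le\zeta\in C_c^\infty(\BB(0,1))$ with $\int\zeta(x,0)\,dx=1$, and set
\[
 X^+=\sum_kr\zeta\Bigl(\frac{\cdot-z_k}r\Bigr)e_d,\qquad\phi(x)=X^+(x,0)\cdot e_d.
\]
Extend $\phi$ from $(0,L)^{d-1}$ periodically. Its mean is $\bar\phi=nr^dL^{1-d}$. The map $\mathrm{id}+\eps X^+$ carries the packing into $\{\eps\phi(x)<y<w\}$. By \eqref{eq:var}, it raises the eigenvalue sum by at most $C\eps\kappa\bar\phi L^{d-1}$, with $C$ independent of $\kappa$. Fix $\kappa$ so that $C\kappa\le p_*/4$. Then $r$ and $L_0$ depend only on $d$, and $\bar\phi\ge c$.

\emph{Filling.} For $\xi\in(0,L)^{d-1}$, let $X_\xi=-\phi(x+\xi)\psi(y)e_d$. By linearity, the mean of $\mathcal L(X_\xi)$ over $\xi$ is $-q\bar\phi L^{d-1}$. Choose $\xi$ for which $\mathcal L(X_\xi)$ is at most this mean. Apply $\mathrm{id}+\eps X_\xi$ to a second copy of the original packing, translate by $(\xi,0)$, and reflect in $\{y=0\}$. The resulting cells lie in $\{-w<y<\eps\phi(x)\}$.

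The two deformed families and their translates under $L\mathbb Z^{d-1}\times2w\mathbb Z$ are disjoint. So \eqref{eq:periodic}, \eqref{eq:var}, and \eqref{eq:layer} give
\[
 0\le2\vartheta+\tfrac14p_*\eps\bar\phi-\tfrac12p_*\eps\bar\phi+C\eps^2.
\]
Since $\bar\phi\ge c$, a small $\eps$ depending only on $d$ yields $\vartheta\ge c$. This proves \eqref{eq:beta}.

\emph{Tiles.} The last assertion follows by P\'olya's tiling argument \cite{Polya}. Put $U=\Omega/\ell_m$ and $w=h/\ell_m$. As $L\to\infty$, the box $\Pi(L,w)$ contains $(1+o(1))L^{d-1}w/m$ disjoint copies of $U$. Hence $\beta(w)-p_*w\le wG(U)/m$. By \eqref{eq:lowcount}, $\delta_m(\Omega)\ge B(U)/m\ge\beta(w)/w$.
\end{proof}

\section{Two-term asymptotics on graph domains}\label{sec:graph}

In this section $d=2$, so $p_*=c_*$ and $\Lambda=2c_*$.

\subsection{Reduction to horizontal chords}
We treat two functionals of bounded open sets at once. Either $F=B$ and $\kappa=c_*$, or $F(U)=I_U(1)$ and $\kappa=1$. Both have the following properties.
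\begin{enumerate}[label=(F\arabic*)]
\item $F$ is invariant under isometries and additive over countable disjoint unions.
\item $F(U)-\kappa|U|$ is nonincreasing under inclusion.
\item $|F(U\setminus\Sigma)-F(U)|\le C|U\cap N(\Sigma)|$ for closed null sets $\Sigma$.
\item $|F(U)|\le CI_U(1)$.
\end{enumerate}
For $B$, see Section~\ref{sec:model} and \eqref{eq:BI}. For the tube area, they follow from the definition.

By (F1) and (F3), the function $L\mapsto F((0,w)\times(0,L))$ is additive up to an error $Cw$. Fekete's lemma and (F4) give a number $f(w)$ with
\[
 |F((0,w)\times(0,L))-Lf(w)|\le Cw,\qquad|f(w)|\le C\min\{w,1\}.
\]
In the two cases, $f(w)=\beta(w)$ and $f(w)=\min\{w,2\}$.

For bounded open $A\subset\R$, let $f[A]$ be the sum of $f$ over the lengths of the components of $A$. Put $g[A]=f[A]-\kappa|A|$. Then $|g[A]|\le C|A|$, and (F1) gives
\begin{equation}\label{eq:product}
 |F(A\times(0,L))-Lf[A]|\le C|A|.
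\end{equation}
Letting $L\to\infty$ and using (F2), we see that $g$ is nonincreasing under inclusion. Finally, with $U_y=\{x:(x,y)\in U\}$, define
\[
 \widetilde F(U)=\int f[U_y]\,dy=\int_U\frac{f(w(z))}{w(z)}\,dz.
\]
Here $w(z)$ is the length of the maximal open horizontal segment of $U$ through $z$.

\begin{lemma}[Chord approximation]\label{lem:chord}
If $U=\{(x,y)\in P:y<h(x)\}$ is a graph piece and $s\ge1$, then
\[
 |F(U)-\widetilde F(U)|\le C\bigl[s\diam P+s^{-1}I_U(3s)\bigr].
\]
\end{lemma}
\begin{proof}
The functional $\widetilde F$ is additive and satisfies (F4). It also satisfies (F3) when $\Sigma$ is a closed subset of a square grid. Indeed, cutting a chord into pieces of lengths $w_i$ changes its contribution by at most $C\sum_i\min\{w_i,1\}$. Each piece has an endpoint in $\Sigma$, so at least $\min\{w_i,1\}$ of its length lies in $N(\Sigma)$. Put $R=F-\widetilde F$.

Let $T=\{z\in U:\dist(z,U^c)<3s\}$. By averaging over translations, choose an axis-parallel grid $\Gamma$ of mesh $s$ with $|T\cap N(\Gamma)|\le4|T|/s$. Let $W$ be the interior of the union of the closed grid squares contained in $U$, and let $\Sigma=\Gamma\setminus W$.

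Each point of $\Sigma$ lies in a closed square that meets $U^c$. Hence $U\cap N(\Sigma)\subset T\cap N(\Gamma)$. Since $\partial W\subset\Sigma$, we also have $I_W(1)\le|U\cap N(\Sigma)|$. Additivity, (F3), and (F4) give
\[
 |R(U)|\le C|T|/s+\sum_O|R(U\cap O)|,
\]
where $O$ runs over the open grid squares with $\overline O\not\subset U$. For these squares, $U\cap O\subset T$. Those with $\overline O\not\subset P$ contribute at most $CI_P(2s)\le Cs\diam P$ in total.

Let $O=X\times(y_0,y_1)$ be one of the remaining squares. Put $A(y)=\{x\in X:h(x)>y\}$. Then
\[
 A(y_1)\times(y_0,y_1)\subset U\cap O\subset A(y_0)\times(y_0,y_1).
\]
By monotonicity of $g$, the number $\widetilde F(U\cap O)-\kappa|U\cap O|$ lies between $sg[A(y_0)]$ and $sg[A(y_1)]$. By (F2) and \eqref{eq:product}, so does $F(U\cap O)-\kappa|U\cap O|$, up to an error $C|A(y_0)|$. Since $|A(y_1)|\le|U\cap O|/s$, we obtain
\[
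 |R(U\cap O)|\le s\bigl(g[A(y_1)]-g[A(y_0)]\bigr)+C\bigl(|A(y_0)|-|A(y_1)|\bigr)+C|U\cap O|/s.
\]
In a fixed column, $g[A(y)]$ and $|A(y)|$ are monotone in $y$ and bounded in absolute value by $Cs$. The first two terms therefore sum to at most $Cs^2$ in each column. At most $s^{-1}\diam P$ columns occur. The last terms sum to at most $C|T|/s$.
\end{proof}

Now let $\Omega$ be a piecewise graph domain with pieces $U_j$, and write $I=I_\Omega$. Define $w(z)$ on each piece in its own coordinates. Let $\nu$ be the image of the measure $dz/w(z)$ under $w$, and put
\[
 \Psi(t)=t\int\beta(w/t)\,d\nu(w),\qquad J(t)=\int\min\{w,2t\}\,d\nu(w).
\]
By \eqref{eq:beta}, $\Psi(t)\ge\frac12\sigma_2J(t)$. The number $J(s)$ is the area of the set of points within distance $s$ of an end of their chord. Hence
\begin{equation}\label{eq:JI}
 J(s)\le\sum_jI_{U_j}(s)\le I(s)+C_\Omega s.
\end{equation}

Separate the pieces of $\Omega/t$ using (F3). Apply Lemma~\ref{lem:chord} to each $U_j/t$ with mesh $s/(3t)$, and multiply by $t^2$. For $0<3t\le s\le1$, the two choices of $F$ give
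\begin{equation}\label{eq:both}
 \begin{gathered}
 |t^2B(\Omega/t)-\Psi(t)|+|I(t)-J(t)|\le C_\Omega E(t,s),\\
 E(t,s):=s+\frac tsI(s).
 \end{gathered}
\end{equation}

\subsection{Restoring the count}
\begin{proposition}[Chord formula for the remainder]\label{prop:formula}
There is an absolute constant $K_0\ge3$ such that, for all large $m$ and all $s$ with $K_0\ell_m\le s\le1$,
\[
 -C_\Omega E(\ell_m,s)\le|\Omega|\delta_m(\Omega)-\Psi(\ell_m)\le C_\Omega\bigl[E(\ell_m,s)+I(s)^2\bigr].
\]
\end{proposition}
\begin{proof}
Write $\ell=\ell_m$ and $U=\Omega/\ell$. The lower bound follows from \eqref{eq:lowcount} and \eqref{eq:both}. For the upper bound, Lemma~\ref{lem:count} and \eqref{eq:scale} give $r\in[1/C,C]$ with
\[
 m\delta_m(\Omega)\le r^2B(rU)-c_*m(r^2-1)^2+CH(U).
\]
Here $H(U)\le2\diam U$. Multiply by $\ell^2$ and use \eqref{eq:both} at $t=\ell/r$, which is allowed if $K_0$ is large enough. This gives
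\[
 |\Omega|\delta_m(\Omega)\le r^4\Psi(\ell/r)-c_*|\Omega|(r-1)^2+C_\Omega E(\ell,s).
\]
By \eqref{eq:beta} and \eqref{eq:betalip},
\[
 r^4\Psi(\ell/r)-\Psi(\ell)\le C\int\min\{|r-1|w,\ell\}\,d\nu\le C\Bigl(|r-1|+\frac\ell s\Bigr)J(s).
\]
For the second inequality, split the integral at $w=2s$. Finally,
\[
 C|r-1|J(s)-c_*|\Omega|(r-1)^2\le C_\Omega J(s)^2,
\]
and \eqref{eq:JI} completes the proof.
\end{proof}

\subsection{Exact rates and the second term}
\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Since $I$ is monotone and $\ell_{m+1}/\ell_m\to1$, the limits $\underline{\mathcal M}$ and $\overline{\mathcal M}$ can be computed along $t=\ell_m$. All the upper bounds thus follow from Corollary~\ref{cor:main}(i).

With $c=\sigma_2/2$, Proposition~\ref{prop:formula} and \eqref{eq:both} give
\begin{equation}\label{eq:lower}
 |\Omega|\delta_m(\Omega)\ge cI(\ell_m)-C_\Omega E(\ell_m,s)\qquad(K_0\ell_m\le s\le1).
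\end{equation}
Taking $s=\sqrt{\ell_m}$ and using $I(s)\le|\Omega|$ proves \eqref{eq:twosided}.

Next put $y(t)=t^{-\alpha}I(t)$ and take $s=K\ell_m$ with a fixed integer $K\ge K_0$. For large $m$, \eqref{eq:lower} becomes
\begin{equation}\label{eq:rec}
 x_m\ge cy(\ell_m)-C_\Omega K^{\alpha-1}y(K\ell_m)-C_\Omega K\ell_m^{1-\alpha}.
\end{equation}
If $\overline{\mathcal M}<\infty$, let $m\to\infty$ and then $K\to\infty$. This proves the lower bounds for both $\limsup x_m$ and $\liminf x_m$.

It remains to show that $\overline{\mathcal M}<\infty$ whenever $x_m$ is bounded above. Choose $K$ with $C_\Omega K^{\alpha-1}\le c/2$, and let $m_k=K^{2k}$. Since $K\ell_{m_k}=\ell_{m_{k-1}}$, inequality \eqref{eq:rec} gives
\[
 y(\ell_{m_k})\le\tfrac12y(\ell_{m_{k-1}})+O(1).
\]
So $y(\ell_{m_k})$ is bounded, and monotonicity of $I$ gives $\overline{\mathcal M}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
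Since $I(t/2)/I(t)\to2^{-\alpha}>1/2$, we have $t/I(t)\to0$. For fixed $K$, it follows that
\[
 \frac{E(t,Kt)+I(Kt)^2}{I(t)}\longrightarrow K^{\alpha-1}\qquad(t\downarrow0).
\]
As $K$ can be arbitrarily large, \eqref{eq:both} and Proposition~\ref{prop:formula} imply
\[
 J(t)\sim I(t),\qquad|\Omega|\delta_m(\Omega)=\Psi(\ell_m)+o(I(\ell_m)).
\]

Let $\nu_t$ be the image of $t\nu/J(t)$ under $w\mapsto w/t$. For $x>0$,
\[
 \int\min\{w,x\}\,d\nu_t(w)=\frac{J(tx/2)}{J(t)}\longrightarrow(x/2)^\alpha.
\]
By monotonicity, the convergence is locally uniform. The second distributional derivative of the left side is $-\nu_t$. Hence $\nu_t$ converges vaguely on $(0,\infty)$ to
\[
 d\nu_0=\alpha(1-\alpha)2^{-\alpha}w^{\alpha-2}\,dw.
\]
The measures $\min\{w,2\}\,d\nu_t$ and $\min\{w,2\}\,d\nu_0$ all have mass one, so they converge weakly. The function $\beta(w)/\min\{w,2\}$ is bounded and continuous. Therefore
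\[
 \frac{\Psi(t)}{J(t)}=\int\beta\,d\nu_t\longrightarrow\int\beta\,d\nu_0=\gamma_\alpha.
\]
By \eqref{eq:beta}, $\sigma_2/2\le\gamma_\alpha\le C$.
\end{proof}

\subsection{Two examples}
Fix $0<\alpha<1$. Let $W(x)=\sum_{k\ge0}2^{-\alpha k}\cos(2^{k+1}\pi x)$ be the Weierstrass function. Put $h=\zeta W$, where $\zeta\in C_c^\infty((0,3))$ equals one on $[1,5/2]$. For $M>\|h\|_\infty$, the domain $\{0<x<3,\ -M<y<h(x)\}$ has $C^{0,\alpha}$ charts, so $I(t)=O(t^\alpha)$. If $a=2^{-k-1}<t$, testing against $\cos(2^{k+1}\pi x)$ gives
\[
 I(t)\ge\int_1^2\bigl(W(x)-W(x+a)\bigr)_+\,dx=\frac12\int_1^2|W(x)-W(x+a)|\,dx\ge2^{-\alpha k-1}.
\]
By Theorem~\ref{thm:rates}, $\delta_m\asymp m^{-\alpha/2}$ for \emph{all} large $m$. This removes the subsequence from \cite[Theorem~1.4]{Cen}.

For the second example, choose $a>1$ and $0<a'<1$ with $\alpha=(a+a'-1)/a$. Attach adjacent isosceles triangles of bases $j^{-a}$ and heights $j^{-a'}$, $j\ge1$, to the middle part of a long side of a rectangle. Their inradii satisfy $\rho_j\sim j^{-a}/2$. A Riemann sum gives
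\[
 I(t)=\frac12\sum_jj^{-a-a'}\bigl[1-(1-t/\rho_j)_+^2\bigr]+O(t)\sim\mathcal Mt^\alpha,
\]
where $\mathcal M=\frac12\int_0^\infty x^{-a-a'}[1-(1-2x^a)_+^2]\,dx\in(0,\infty)$. Theorem~\ref{thm:second} applies to this domain.

\subsection{Further questions}\label{sec:questions}
Cen asks whether $\liminf\sqrt m\,\delta_m(\Omega)>0$ on every Lipschitz domain, and whether $\sqrt m\,\delta_m(\Omega)$ converges. Theorems~\ref{thm:rates} and~\ref{thm:second} answer the corresponding questions on graph domains for every $\alpha\in(0,1)$. At $\alpha=1$, we have proved positivity only for sets that tile a slab, and we have not proved convergence. Our method stops because $E(t,s)$ is no longer small compared with $I(t)$ when $I(t)\asymp t$. We also do not know whether $\alpha_d=1$ is admissible in Corollary~\ref{cor:main}(iii).

\end{document}
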